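\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[From three sets to the John-Nirenberg inequality]
{A short road from three sets to the John-Nirenberg and John-Str\"omberg inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cwikel, Sagher and Shvartsman proved that a geometric property of a collection of sets implies the John-Nirenberg and John-Str\"omberg inequalities, with explicit constants. We prove their theorem in half a page, with better constants, by comparing level sets on each side of a median. Separately, we give short verifications of the geometric property, including a shortened form of Xie's proof that cubes have it uniformly in the dimension.
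\end{abstract}
\maketitle

\section{Introduction. A question about three sets.}

Here is a property which two positive numbers $\tau$ and $s$ may or may not have in a given dimension $d$. The reader might enjoy asking what it says about the level sets of a function.

\medskip
\textbf{\textit{However a cube $Q$ in $\R^d$ is split into three measurable sets $E_+$, $E_-$ and $G$ whose Lebesgue measures satisfy
\[
\min\{\lambda(E_+),\lambda(E_-)\}>\tau\lambda(G),
\]
some subcube of $Q$ has at least the fraction $s$ of its volume in $E_+$ and at least the fraction $s$ in $E_-$.}}
\medskip

This property was introduced by Cwikel, Sagher and Shvartsman \cite{CSS}. Their main result, Theorem 9.1 there, says that for $\tau,s\in(0,1/2)$ it implies the John-Nirenberg inequality \cite{JN} in the form
\begin{equation}\label{eq:css}
\lambda(\{x\in Q:|f(x)-m|\ge\alpha\})\le
\max\{r,2\sqrt r\}\,\lambda(Q)\exp\Big(-\frac{\alpha s\log r}{8\|f\|_{BMO}}\Big),
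\end{equation}
where $m$ is a median of $f$ on $Q$ and $1\le r\le 1/(2\tau)$. The theorem also gives a stronger inequality involving a functional of John and Str\"omberg, and it allows any collection of sets in place of the cubes. ``Question A'' of \cite{CSS} asks whether one pair with $\tau<1/2$ serves in every dimension. Xie \cite{Xie} has recently shown that it does.

Our purpose is to give a very short proof of the whole of that theorem. Cut $Q$ at two levels $t$ and $t+h$ of $f$, neither below the median. If $h$ is large compared with the oscillation of $f$, no subcube can have a large fraction of its volume in each of the two outer pieces. So the middle piece has at least $1/\tau$ times the measure of the top piece, and the distribution function of $f$ decays geometrically.

The complete proof is in Section \ref{sec:main}, and it uses only the definitions of Section \ref{sec:notation}. The later sections are not needed for it. They supply pairs $(\tau,s)$ to which the theorem can be applied.

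\section{Notation, terminology and earlier work}\label{sec:notation}

We keep the notation of \cite{CSS}, and quote its results by their numbers in the arXiv version. Cubes are closed and have sides parallel to the axes. A measurable set $W\subset\R^d$ is \emph{admissible} if $0<\lambda(W)<\infty$, and then
\[
\lambda_W(A)=\lambda(A\cap W)/\lambda(W)
\]
is the \emph{density} of a set $A$ in $W$. For a measurable $f:Q\to\R$ we abbreviate $\{x\in Q:f(x)>t\}$ to $\{f>t\}$, and so on. A \emph{median} of $f$ on $Q$ is a number $m$ such that $\{f>m\}$ and $\{f<m\}$ both have measure at most $\lambda(Q)/2$.

The mean oscillation of $f$ on $W$, and the functional of John \cite{John} and Str\"omberg \cite{Str}, are
\begin{align*}
\mathbf O(f,W)&=\inf_{c\in\R}\frac1{\lambda(W)}\int_W|f-c|\,d\lambda,\\
\mathbf J(f,W,s)&=\inf_{c\in\R}\ \inf\big\{\beta\ge0:\lambda_W(\{|f-c|>\beta\})<s\big\}.
\end{align*}
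If $\cE$ is a collection of admissible subsets of $Q$, we put
\[
\|f\|_{BMO(Q,\cE)}=\sup_{W\in\cE}\mathbf O(f,W),\qquad
\|f\|^{(\mathbf J,s)}_{BMO(Q,\cE)}=\sup_{W\in\cE}\mathbf J(f,W,s).
\]
These may be $0$ or $\infty$. We read $a/0$ as $\infty$ for $a>0$, and $0/0$ and $a/\infty$ as $0$.

\begin{defn}\label{def:js}
Let $\tau>0$ and $0<s<1$. We call $(\tau,s)$ a \emph{John-Str\"omberg pair} for a collection $\cE$ of admissible sets if, whenever a set $Q\in\cE$ is the disjoint union of measurable sets $E_+$, $E_-$, $G$ with
\begin{equation}\label{eq:hyp}
\min\{\lambda(E_+),\lambda(E_-)\}>\tau\lambda(G),
\end{equation}
some $W\in\cE$ contained in $Q$ satisfies
\begin{equation}\label{eq:con}
\min\{\lambda_W(E_+),\lambda_W(E_-)\}\ge s.
\end{equation}
\end{defn}

This is Definition 7.10 of \cite{CSS}; see also Appendix \ref{app:null}.

The proof of the main theorem in \cite{CSS} rests on Sections 3--6 and 8 of that paper. It expresses $\mathbf J$ through non increasing rearrangements, treats monotone functions of one variable, reduces the general case to integer valued functions, and shows that rearranging such functions does not increase a suitable John-Str\"omberg functional.

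The earlier argument closest to ours is in \cite[Section 4.1]{Xie}. For cubes and mean oscillation, Xie obtains the John-Nirenberg inequality by iterating an estimate for the level sets of $|f-f_Q|$, where $f_Q$ is the mean. So the idea of iterating is not ours. It is also the familiar route to concentration of measure, as in Gromov and Milman \cite{GM}. Xie's estimate applies only once the tail is small enough. His proof therefore also uses Markov's inequality to get started, an upper bound for $s$ taken from a one dimensional example, and a convexity argument for the initial range of levels. In return it gives a smaller factor in front of the exponential. It does not treat $\mathbf J$ or general collections.

What our version offers can be summarized as follows.

$\bullet$ We cut on each side of a median separately. The level set estimate is then valid from the first step, and those three additional arguments are not needed.

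$\bullet$ One argument handles both $\mathbf O$ and $\mathbf J$, for every collection $\cE$. There are no rearrangements and no reductions to special functions.

$\bullet$ The restriction $\tau<1/2$ of \cite{CSS} disappears, and all the constants of its Theorem 9.1 improve.

\section{The main theorem. One estimate for level sets, repeated.}\label{sec:main}

\begin{thm}\label{thm:main}
Let $\cE$ be a collection of admissible sets, all contained in a set $Q\in\cE$, and let $(\tau,s)$ be a John-Str\"omberg pair for $\cE$. Let $f:Q\to\R$ be measurable, with median $m$. Then, for $1\le r\le 1+1/\tau$ and $\alpha\ge0$,
\begin{equation}\label{eq:JS}
\lambda(\{|f-m|\ge\alpha\})\le r\,\lambda(Q)\exp\bigg(-\frac{\alpha\log r}{2\|f\|^{(\mathbf J,s)}_{BMO(Q,\cE)}}\bigg)
\end{equation}
and
\begin{equation}\label{eq:JN}
\lambda(\{|f-m|\ge\alpha\})\le r\,\lambda(Q)\exp\bigg(-\frac{\alpha s\log r}{\|f\|_{BMO(Q,\cE)}}\bigg).
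\end{equation}
\end{thm}

\begin{rem}
Theorem 9.1 of \cite{CSS} asserts these two inequalities for $\tau,s\in(0,1/2)$ and $1\le r\le1/(2\tau)$, with $\max\{r,2\sqrt r\}$ in place of the leading factor $r$, and with $8$ times the relevant functional in each denominator. It is thus contained in Theorem \ref{thm:main}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\omega$ be the smaller of $2\|f\|^{(\mathbf J,s)}_{BMO(Q,\cE)}$ and $\|f\|_{BMO(Q,\cE)}/s$. We may suppose that $\omega<\infty$ and $\alpha>0$. Fix $h>\omega$ and $t\ge m$, and split $Q$ into
\[
E_-=\{f\le t\},\qquad G=\{t<f\le t+h\},\qquad E_+=\{f>t+h\}.
\]

Suppose that some $W\in\cE$ satisfies \eqref{eq:con}. For each $c\in\R$ we have $|f-c|\ge h/2$ on all of $E_-$ or on all of $E_+$, so $\mathbf J(f,W,s)\ge h/2$. Also, the mean of $|f-c|$ on $W$ is at least $s(c-t)_++s(t+h-c)_+\ge sh$, so $\mathbf O(f,W)\ge sh$. Together these give $\omega\ge h$, which is false.

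Hence \eqref{eq:hyp} fails. The minimum in it is $\lambda(E_+)$, because $t\ge m$ gives $\lambda(E_+)\le\lambda(Q)/2\le\lambda(E_-)$. Thus $\lambda(E_+)\le\tau\lambda(G)$, and so $r\lambda(E_+)\le\lambda(E_+)+\lambda(G)$. In other words,
\[
\lambda(\{f>t+h\})\le r^{-1}\lambda(\{f>t\})\qquad\text{for all }t\ge m.
\]

Use this with $t=m,\ m+h,\ m+2h,\dots$, do the same for $-f$ and $-m$, and add. This gives $\lambda(\{|f-m|>kh\})\le r^{-k}\lambda(Q)$ for each integer $k\ge0$. Choosing $k$ with $kh<\alpha\le(k+1)h$, we obtain
\[
\lambda(\{|f-m|\ge\alpha\})\le r^{1-\alpha/h}\lambda(Q).
\]
Letting $h$ decrease to $\omega$ gives both \eqref{eq:JS} and \eqref{eq:JN}.
\end{proof}

\section{The geometric input for collections which can be subdivided.}\label{sec:geo}

The unconditional inequalities of \cite{CSS} come from combining its main theorem with its Theorem 7.8, which produces John-Str\"omberg pairs. That result too has a short proof, by the stopping time of Calder\'on and Zygmund \cite{CZ}.

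\begin{defn}\label{def:M}
Let $M\ge2$ be an integer. As in \cite{CSS}, $\cE$ is \emph{$M$-multidecomposable} if each $Q\in\cE$ can be divided into $M$ non overlapping members of $\cE$ of equal measure, each of these can be divided in the same way, and so on, with the largest diameter in the $j$th generation tending to $0$.
\end{defn}

\begin{prop}\label{prop:geo}
If $\cE$ is $M$-multidecomposable and $\tau>0$, then $(\tau,s)$ is a John-Str\"omberg pair for $\cE$ with
\[
s=\frac{\tau}{M+(M+1)\tau}.
\]
\end{prop}

\begin{proof}
Suppose that $Q=E_+\cup E_-\cup G$ and that no $W\in\cE$ contained in $Q$ satisfies \eqref{eq:con}. By symmetry we may assume that $\lambda_Q(E_+)<s$. Consider the maximal sets $W$ in the subdivision of $Q$ with $\lambda_W(E_+)\ge s$. They do not overlap, and they cover almost all of $E_+$ (Appendix \ref{app:cover}). Each has $\lambda_W(E_+)<Ms$, by maximality, and $\lambda_W(E_-)<s$, by assumption. Therefore
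\[
\tau\lambda_W(G)>\tau\big(1-(M+1)s\big)=Ms>\lambda_W(E_+).
\]
Multiplying by $\lambda(W)$ and summing gives $\lambda(E_+)\le\tau\lambda(G)$, so \eqref{eq:hyp} fails.
\end{proof}

This $s$ is larger than the one in \cite[Theorem 7.8]{CSS}, and the ``bi-density'' hypothesis made there is not needed.

\begin{example}
Take $\tau=1$ and $r=2$, so that $s=1/(2M+1)$. Then
\[
\lambda(\{|f-m|\ge\alpha\})\le2\lambda(Q)\exp\Big(-\frac{\alpha\log2}{(2M+1)\|f\|_{BMO(Q,\cE)}}\Big).
\]
For cubes or dyadic cubes we have $M=2^d$, and this is the John-Nirenberg inequality. For rectangles whose sides all have length $a$ or $2a$ for some $a>0$, bisecting a longest side shows that $M=2$. This gives the dimension free inequality of Wik \cite{Wik}, with $5$ in place of his $16$.
\end{example}

\section{The geometric input for cubes. A shorter way to answer Question A.}\label{sec:A}

\begin{thm}[Xie \cite{Xie}]\label{thm:A}
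For each $\tau>0$ there is an $s>0$ such that $(\tau,s)$ is a John-Str\"omberg pair for the cubes of $\R^d$, for every $d$.
\end{thm}

Together with Theorem \ref{thm:main}, this gives \eqref{eq:css} with absolute constants. The plan of our proof is Xie's: stop dyadically, isolate the cubes where the density jumps, subdivide their parents again in another base, and use hypercontractivity and Haar expansions. We depart from \cite{Xie} by testing against a maximal function. Lemma \ref{lem:haar} then replaces his four bases, his random subdivisions and the arithmetic count of their endpoints.

According to \cite[Remark 7]{Xie}, S{\o}vik was the first to use only the bases $2$ and $3$, and Wu and Wang, Peng, Tang and Zheng, and Nie have refined that approach. We know these works only from that account and claim no priority over them. Their constants, and Xie's, are far better than ours.

Besides Doob's maximal inequalities, we use Bonami's inequality \cite{Bon}: if $\varepsilon_j$ are independent uniform signs, $b_S$ are real numbers indexed by the subsets of $\{1,\dots,d\}$, and $p\ge2$, then
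\begin{equation}\label{eq:bon}
\Big\|\sum_S b_S\prod_{j\in S}\varepsilon_j\Big\|_p^2\le\sum_S(p-1)^{|S|}b_S^2.
\end{equation}

\subsection{A union of children, seen through triadic cubes.}

The \emph{children} of a cube $P$ are the $2^d$ cubes obtained by bisecting its sides. Its \emph{triadic subcubes} of generation $k\ge0$ are obtained by cutting each side into $3^k$ equal parts. Let $D$ be a union of children of $P$. Let $u_k$ be the function on $P$ which equals $\lambda_W(D)$ on each triadic subcube $W$ of generation $k$, and let $u^*=\sup_k u_k$. The $u_k$ form a martingale with values in $[0,1]$, and Doob's inequalities give
\begin{equation}\label{eq:doob}
\lambda(\{u^*>\sigma\})\le\lambda(D)/\sigma\quad(\sigma>0),\qquad \int_P(u^*)^2\,d\lambda\le4\lambda(D).
\end{equation}

When $P=[-\frac12,\frac12]^d$ we can write $\chi_D(x)=\Phi(\sgn x_1,\dots,\sgn x_d)$ almost everywhere, where $\Phi(y)=\sum_Sa_S\prod_{j\in S}y_j$ and $\sum_Sa_S^2=\lambda(D)$. Then
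\begin{equation}\label{eq:uk}
u_k(x)=\Phi\big(\xi_k(x_1),\dots,\xi_k(x_d)\big),\qquad
\xi_k(t)=\begin{cases}\sgn t,&|t|>3^{-k}/2,\\0,&\text{otherwise.}\end{cases}
\end{equation}
For fixed $k$ the variables $\xi_k(x_j)$ are independent, with mean $0$ and variance $1-3^{-k}$.

Our first lemma says that this martingale seldom makes a long jump.

\begin{lem}\label{lem:jump}
Let $\theta>0$, $\lambda_P(D)\le\theta$ and $\theta'\ge2\theta$. Among the maximal triadic subcubes $W$ of $P$ with $\lambda_W(D)>\theta$, those with $\lambda_W(D)>\theta'$ satisfy
\[
\sum_W\lambda(D\cap W)\le10\,\theta^{1/8}(\theta')^{-5/4}\lambda(D).
\]
\end{lem}

\begin{proof}
Take $P=[-\frac12,\frac12]^d$. Write $\xi_1(x_j)=\eta_j\varepsilon_j$, where $\varepsilon_j=\sgn x_j$ and $\eta_j\in\{0,1\}$ is independent of it and has mean $2/3$. Apply \eqref{eq:bon} with $p=9/4$ for fixed $\eta$, and then the triangle inequality in $L^{9/8}$ with respect to $\eta$. Since $\frac54(\frac23)^{8/9}<\frac89$, we get
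\[
\|u_1-u_0\|_{9/4}^2\le\sum_{S\ne\emptyset}\Big(\tfrac54\big(\tfrac23\big)^{8/9}\Big)^{|S|}a_S^2
\le\sum_{S\neq\emptyset}\big(\tfrac89\big)^{|S|}a_S^2=\|u_2-u_0\|_2^2.
\]
The right side is at most $\lambda_P(D)$.

If $V$ is a triadic subcube of generation $k-1$, then $D\cap V$ is, up to a null set, a union of children of $V$. So the same estimates apply on $V$, with normalized measure. When $\lambda_V(D)\le\theta$ they give
\[
\int_V|u_k-u_{k-1}|^{9/4}d\lambda\le\theta^{1/8}\int_V(u_{k+1}-u_{k-1})^2d\lambda.
\]
Each $W$ in our sum, say of generation $k$, lies in such a $V$. On $W$ we have $u_k-u_{k-1}\ge u_k/2>\theta'/2$, and hence $u_k\le2^{9/4}(\theta')^{-5/4}(u_k-u_{k-1})^{9/4}$. Integrate over $W$ and sum, using
\[
\sum_{k\ge1}\|u_{k+1}-u_{k-1}\|_2^2=\sum_{k\ge1}\big(\|u_{k+1}\|_2^2-\|u_{k-1}\|_2^2\big)\le2\lambda(D)
\]
and $2^{13/4}<10$.
\end{proof}

\subsection{Adding the contributions of different dyadic scales.}

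\begin{lem}\label{lem:haar}
Let $\sigma>0$. For each $P$ in a finite family of dyadic subcubes of $[0,1]^d$, let $D_P$ be a union of children of $P$. Let $g_P=(u^*-\sigma)_+$ on $P$, where $u^*$ is formed from $D_P$, and $g_P=0$ elsewhere. If $\varphi\in L^2([0,1]^d)$ and $\varphi_P$ is its mean on $P$, then
\[
\sum_P\int g_P\,(\varphi-\varphi_P)\,d\lambda\le7\,\|\varphi\|_2\Big(\sum_P\lambda(D_P)\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
Let $g_i$ be the sum of the $g_P$ with $P$ of generation $i$, that is, of side $2^{-i}$. We use the orthonormal basis of products $\psi$ of $d$ functions of one variable, each of which is either $1$ or the normalized Haar function $\psi_I$ of a dyadic interval $I\subset[0,1]$. Let $\ell(\psi)$ be the largest generation of an interval occurring in $\psi$, with $\ell(1)=-1$. Averaging over the cubes of generation $i$ annihilates $\psi$ if $i\le\ell(\psi)$ and fixes it otherwise. So the sum to be estimated equals
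\[
\sum_\psi\sum_{0\le i\le\ell(\psi)}\langle g_i,\psi\rangle\langle\varphi,\psi\rangle.
\]

If $I$ has generation at least $i$, let $z_i$ be the midpoint of the dyadic interval of generation $i$ containing $I$, and put
\[
w_i(I)=\big(\dist(I,z_i)/|I|\big)^{1/2}.
\]
Otherwise put $w_i(I)=0$. Let $\Lambda_i(\psi)=1+\sum w_i(I)$, summed over the nonconstant factors $\psi_I$ of $\psi$. By the Cauchy-Schwarz inequality, and since $8\cdot\frac{11}2<7^2$, it suffices to prove that
\begin{equation}\label{eq:two}
\sum_{0\le i\le\ell(\psi)}\frac1{\Lambda_i(\psi)}\le8,\qquad
\sum_\psi\Lambda_i(\psi)\langle g_i,\psi\rangle^2\le\frac{11}2\sum_{P\text{ of generation }i}\lambda(D_P).
\end{equation}

For the first inequality, let $I$ be an interval of generation $\ell=\ell(\psi)$ occurring in $\psi$. The term with $i=\ell$ is at most $1$. For $i<\ell$, suppose that exactly $\nu$ of the points $z_{i+1},\dots,z_{\ell-1}$ lie on the same side of $I$ as $z_i$. Each is the midpoint of a dyadic interval, one half of which lies between $z_i$ and $I$. These halves do not overlap, and they have distinct dyadic lengths, all at least $|I|$. Hence $\dist(I,z_i)\ge(2^\nu-1)|I|$ and $\Lambda_i(\psi)\ge2^{\nu/2}$. Each $\nu$ occurs at most once on each side, so the sum is at most $1+2\sum_{\nu\ge0}2^{-\nu/2}<8$.

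In the second inequality, the term $1$ in $\Lambda_i$ contributes $\|g_i\|_2^2$, which is at most $4\sum\lambda(D_P)$ by \eqref{eq:doob}. By Parseval's identity in the remaining variables $x'$, the $j$th coordinate contributes
\begin{equation}\label{eq:coord}
\int\sum_Iw_i(I)\,\langle g_i(\cdot,x'),\psi_I\rangle^2\,dx'.
\end{equation}
This splits into a sum over the cubes $P$ of generation $i$. We consider one of them, rescaled to $[-\frac12,\frac12]^d$, so that $z_i=0$.

By \eqref{eq:uk}, away from $0$ the function $g_P(\cdot,x')$ is a step function whose steps are at the points $y=\pm3^{-k}/2$, $k\ge1$. Of the functions $u_0,u_1,\dots$, only $u_k$ changes at such a point. So the step there has size at most $|b_{jk}(x')|$, where $b_{jk}=(\partial_j\Phi)(\xi_k(x_1),\dots,\xi_k(x_d))$, which does not depend on $x_j$.

If $w_i(I)>0$, then $\dist(I,0)\ge|I|$, so $I$ contains at most one of the points $y$. Its squared Haar coefficient is then at most $|I|b_{jk}^2/4$, and it is $0$ if $I$ contains no such point. The intervals of this kind which contain a given $y$ have distinct dyadic lengths $|I|\le\dist(I,0)\le|y|$. Therefore
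\[
\sum_{I\ni y}\tfrac14w_i(I)|I|\le\tfrac14\sum_{I\ni y}(|y|\,|I|)^{1/2}\le|y|.
\]
So the part of \eqref{eq:coord} belonging to $P$ is at most $\sum_k3^{-k}\|b_{jk}\|_2^2$. Summing over $j$ gives
\[
\sum_{S\ne\emptyset}a_S^2\sum_{k\ge1}|S|\,3^{-k}(1-3^{-k})^{|S|-1}\le\tfrac32\sum_Sa_S^2=\tfrac32\lambda(D_P).
\]
Here we used that the $k$th term of the inner sum is at most $\frac32\big[(1-3^{-k-1})^{|S|}-(1-3^{-k})^{|S|}\big]$, by the mean value theorem. This proves \eqref{eq:two}.
\end{proof}

\subsection{The proof of Theorem \ref{thm:A}.}

Fix an integer $n\ge73(1+1/\tau)$ and put
\[
\theta_0=1/n,\qquad\theta_\nu=\theta_{\nu-1}^{18}\quad(1\le\nu\le n),\qquad\sigma=\theta_n,\qquad s=\sigma/n.
\]
We may take $Q=[0,1]^d$. Suppose that $Q=E_+\cup E_-\cup G$ and that no subcube satisfies \eqref{eq:con}. By symmetry we may assume that $\lambda_Q(E_+)<s$. Let $H=E_+\cup G$. Our assumption implies that, for every subcube $W$,
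\begin{equation}\label{eq:dich}
\lambda_W(E_+)<s\qquad\text{or}\qquad\lambda_W(H)>1/2.
\end{equation}
We shall show that $\lambda(E_+)\le73\lambda(H)/n$. By the choice of $n$ this gives $\lambda(E_+)\le\tau\lambda(G)$, as required.

The maximal dyadic cubes $C\subset Q$ with $\lambda_C(H)\ge\sigma$ cover almost all of $H$, and their total measure is at most $\lambda(H)/\sigma$. Those with $\lambda_C(E_+)<s$ therefore contain a part of $E_+$ of measure at most $\lambda(H)/n$. The others differ from $Q$ and have $\lambda_C(H)>1/2$. Group them according to their parents $P$, and let $D_P$ be the union of those with parent $P$. Then
\begin{equation}\label{eq:DP}
\lambda_P(H)<\sigma,\qquad\lambda_P(D_P)\le2\sigma,\qquad\sum_P\lambda(D_P)\le2\lambda(H).
\end{equation}
It remains to prove that $n\sum_P\lambda(E_+\cap D_P)\le72\lambda(H)$, and it suffices to do so for any finite family of these parents.

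Fix $P$, and let $u^*$ and $g_P$ be as in Lemma \ref{lem:haar}. On $P$ we have
\[
g_P\ge\sum_{\nu=1}^n\gamma_\nu,\qquad\text{where }\gamma_\nu=\big(\min\{u^*,\theta_{\nu-1}\}-\theta_\nu\big)_+.
\]
For a given $\nu$, consider the maximal triadic subcubes $W$ of $P$ with $\lambda_W(D_P)>2\theta_\nu$. They cover almost all of $D_P$, and their total measure is at most $\lambda(D_P)/\sigma$. We discard two kinds.

(i) Those with $\lambda_W(D_P)>\theta_{\nu-1}$. By Lemma \ref{lem:jump}, they contain a part of $D_P$ of measure at most $10\cdot2^{1/8}\theta_{\nu-1}\lambda(D_P)\le11\lambda(D_P)/n$.

(ii) Those with $\lambda_W(E_+)<s$. They contain a part of $E_+$ of measure at most $\lambda(D_P)/n$.

On each remaining $W$ we have $\gamma_\nu\ge\lambda_W(D_P)/2$, and $\lambda_W(H)>1/2$ by \eqref{eq:dich}. Hence $4\int_{H\cap W}\gamma_\nu\,d\lambda\ge\lambda(D_P\cap W)$. Summing over $W$ and then over $\nu$ gives
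\begin{equation}\label{eq:low}
n\lambda(E_+\cap D_P)\le12\lambda(D_P)+4\int_Hg_P\,d\lambda.
\end{equation}

Since $g_P\le1$, \eqref{eq:doob} and \eqref{eq:DP} give $\lambda_P(H)\int g_P\,d\lambda\le\lambda(D_P)$. So Lemma \ref{lem:haar}, with $\varphi=\chi_H$, yields
\[
\sum_P\int_Hg_P\,d\lambda\le2\lambda(H)+7\sqrt2\,\lambda(H)\le12\lambda(H).
\]
Summing \eqref{eq:low} over $P$, we conclude that $n\sum_P\lambda(E_+\cap D_P)\le(24+48)\lambda(H)$. \qed

\section{Appendices}

\subsection{The wording of Definition \ref{def:js}.}\label{app:null}
In \cite{CSS} the three sets are called admissible, although Remark 7.15 there allows $G$ to be empty. The two readings are equivalent. Indeed, \eqref{eq:hyp} forces $E_+$ and $E_-$ to have positive measure. If $\lambda(G)=0$, move into $G$ a piece of $E_+$ whose measure is positive but small enough to preserve \eqref{eq:hyp}. A set $W$ satisfying \eqref{eq:con} for the new sets also satisfies it for the old ones.

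\subsection{Why the maximal sets cover.}\label{app:cover}
Let $Q$ be subdivided as in Definition \ref{def:M}, for example dyadically or triadically. Averaging over the sets of generation $j$ is a contraction on $L^1(Q)$. As $j\to\infty$ these operators converge to the identity on uniformly continuous functions, and hence on all of $L^1(Q)$. So, along a subsequence, the averages of $\chi_A$ converge to $1$ at almost every point of a measurable set $A\subset Q$. Thus, for $\theta<1$, the maximal sets of the subdivision in which $A$ has density at least $\theta$ (or greater than $\theta$) cover almost all of $A$. They do not overlap, because the subdivisions are nested.

\begin{thebibliography}{9}

\bibitem{Bon} A. Bonami, \emph{\'Etude des coefficients de Fourier des fonctions de $L^p(G)$}, Ann. Inst. Fourier (Grenoble) \textbf{20} (1970), 335--402.

\bibitem{CZ} A. P. Calder\'on and A. Zygmund, \emph{On the existence of certain singular integrals}, Acta Math. \textbf{88} (1952), 85--139.

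\bibitem{CSS} M. Cwikel, Y. Sagher and P. Shvartsman, \emph{A new look at the John-Nirenberg and John-Str\"omberg theorems for BMO. Lecture Notes}, arXiv:1011.0766. Journal version: J. Funct. Anal. \textbf{263} (2012), 129--166.

\bibitem{GM} M. Gromov and V. D. Milman, \emph{A topological application of the isoperimetric inequality}, Amer. J. Math. \textbf{105} (1983), 843--854.

\bibitem{John} F. John, \emph{Quasi-isometric mappings}, Seminari 1962/63 Anal. Alg. Geom. e Topol., Vol. 2, Ist. Naz. Alta Mat., Ediz. Cremonese, Rome, 1965, 462--473.

\bibitem{JN} F. John and L. Nirenberg, \emph{On functions of bounded mean oscillation}, Comm. Pure Appl. Math. \textbf{14} (1961), 415--426.

\bibitem{Str} J.-O. Str\"omberg, \emph{Bounded mean oscillation with Orlicz norms and duality of Hardy spaces}, Indiana Univ. Math. J. \textbf{28} (1979), 511--544.

\bibitem{Wik} I. Wik, \emph{On John and Nirenberg's theorem}, Ark. Mat. \textbf{28} (1990), 193--200.

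\bibitem{Xie} X. Xie, \emph{The John-Nirenberg inequality is dimension-free}, arXiv:2612.49131.

\end{thebibliography}

\end{document}
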